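# Neural signature kernels for rough inputs: optimal width rates, uniformly in depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Muça Cirone, Lemercier and Salvi showed that controlled ResNets with shared Gaussian weights converge to a Gaussian process when width and depth tend to infinity one after the other. Their inputs have a square-integrable derivative, and their only rate in the width $N$ concerns the identity activation. We prove optimal rates in $N$ for nonlinear activations, with constants independent of the depth. For Lipschitz activations and inputs of bounded variation, the empirical kernel has mean squared error $O(1/N)$. For smooth bounded activations, the same holds for inputs of any roughness, with constants depending only on a discrete $p$-variation norm. In this case the output is within $O(1/N)$ of a Gaussian in total variation, and smooth statistics of the kernel have a complete expansion in $1/N$. As a consequence, neural signature kernels extend to all geometric rough paths. Width and depth may also grow at arbitrary relative speeds, even for Brownian inputs.

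## 1. Introduction

A controlled ResNet reads a time series by adding to its hidden state, at each step, a fixed vector field multiplied by the next increment of the series. It is the Euler scheme of a neural controlled differential equation. With random untrained weights it is the reservoir known as a *randomized signature*.

Muça Cirone, Lemercier and Salvi [1, Theorem 4.1] identified the large-scale limit of this model. For a Lipschitz activation $\varphi$ and inputs with derivative in $L^2$, both iterated limits in width and depth give the same Gaussian process. Its covariance is the *neural signature kernel* $\mathcal K_\varphi$. For $\varphi=\mathrm{id}$ they recover the signature kernel and obtain mean squared error $O(1/N)$ [1, Theorem 4.4].

Two questions remain. What is the finite-width error for nonlinear $\varphi$? And does the limit survive for rough inputs, which are the natural domain of signature methods?

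The second question does not follow from the usual continuity theorems for rough equations. Those require bounds on several derivatives of the vector field. In the norm that defines the kernel, the second derivative of $S\mapsto A\varphi(S)$ is of order $\sqrt N$.

### 1.1 Contributions

- For every Lipschitz activation, including ReLU, we prove mean squared error $O(1/N)$ uniformly in depth (Theorem 3.1). This turns the iterated limits of [1] into a joint limit with a rate (Corollary 3.2).
- For smooth activations and every $p\ge1$, we prove a complete $1/N$ expansion, uniformly over all depths and over inputs of bounded discrete $p$-variation (Theorem 3.3). It gives the optimal rates for the kernel and for the law of the output.
- For smooth bounded activations, we extend $\mathcal K_\varphi$ to geometric rough paths with the same rates. We also prove the joint limit for Young and Brownian inputs (Theorem 3.4).

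### 1.2 Notation

For $u,v\in\mathbb R^N$, set $\langle u,v\rangle_N=\frac1N\sum_iu_iv_i$ and $\|u\|_q=(\frac1N\sum_i|u_i|^q)^{1/q}$, and let $\|u\|_\infty$ be the maximum norm. Functions and products of vectors act coordinatewise. The Euclidean norm of an array is $|\cdot|$. We write
$$V_\varphi(\Sigma)=\mathbb E_{z\sim\mathcal N(0,\Sigma)}[\varphi(z_1)\varphi(z_2)].$$
The space of paths $[0,1]\to\mathbb R^d$ starting at $0$ with derivative in $L^2$ is $\mathbb X$.

Section 2 discusses related work and Section 3 states the results. The proofs are in the appendices.

## 2. Related Work

For linear dynamics, Cass and Turner [2] proved universality of the limiting kernel. Piatti, Cass and Turner [3] proved convergence to the rough signature kernel for a rough variant of the model with $\varphi=\mathrm{id}$. Two-parameter rough equations for such kernels are studied in [4]. We know of no earlier infinite-width limit that combines a nonlinear activation with inputs of unbounded variation.

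For networks with shared weights, the closest quantitative result is due to Agazzi, Mosig García and Trevisan [5]. They obtain the rate $N^{-1/2}$ for every fixed Lipschitz tensor program, with a constant that depends on the program, hence on its depth. Reeves [6] gives non-asymptotic Gaussian couplings for first-order iterations. For feedforward networks of fixed depth, rates of order $1/N$ appear in [7, 8] and expansions in $1/N$ in [9]. Joint limits for ResNets with independent layers are treated in [10, 11].

Asymmetric random networks in continuous time go back to Ben Arous and Guionnet [12]. Recent work gives rates and allows non-Gaussian couplings [13, 14]. In those models the interaction is integrated against $dt$ and each neuron has its own additive noise.

We use several known ideas:

- Gaussian conditioning along an iteration [15], and perturbation to remove degenerate Gram matrices [16];
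- leave-one-out (cavity) comparisons and Richardson extrapolation;
- the sewing argument of Davie and Bailleul [17, 18], with branched and discrete rough paths [19, 20];
- Butcher's realization of tree series by Runge–Kutta schemes [21, 22].

## 3. Homogeneous controlled ResNets

### 3.1 The model

An *input* is a finite sequence $x=(x_0,\dots,x_M)$ in $\mathbb R^d$, with increments $\Delta x_u=x_{u+1}-x_u$. The network of width $N$ and depth $M$ is
$$S_0=a,\qquad S_{u+1}=S_u+\sum_{k=1}^d\big(A_k\varphi(S_u)+b_k\big)\Delta x^k_u,\qquad \Phi^N(x)=\psi^\top S_M .$$
All entries of $a,A_k,b_k,\psi$ are independent centred Gaussians. Their variances are $\sigma_a^2$, $\sigma_A^2/N$, $\sigma_b^2$ and $1/N$ respectively, with $\sigma_a,\sigma_A>0$ and $\sigma_b\ge0$.

Fix a family $\mathcal X$ of $\nu$ inputs. Their lengths may differ, so intermediate layers are covered by truncating inputs. The *empirical kernel* $K^N$ is the $\nu\times\nu$ Gram matrix of the final states for $\langle\cdot,\cdot\rangle_N$. Given the hidden weights, $\Phi^N(\mathcal X)\sim\mathcal N(0,K^N)$.

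Its infinite-width counterpart $K$ is the matrix of terminal values of the recursion from [1]:
$$K^{x,y}(u,v)=\sigma_a^2+\sum_{u'<u,\;v'<v}\big[\sigma_A^2V_\varphi(\Sigma^{x,y}(u',v'))+\sigma_b^2\big]\langle\Delta x_{u'},\Delta y_{v'}\rangle. \tag{1}$$
Here $\Sigma^{x,y}(u,v)$ has diagonal entries $K^{x,x}(u,u)$, $K^{y,y}(v,v)$ and off-diagonal entry $K^{x,y}(u,v)$. The kernel $\mathcal K_\varphi$ on $\mathbb X$ is given by the continuum version of (1):
$$\partial_s\partial_t\mathcal K_\varphi^{x,y}=\big[\sigma_A^2V_\varphi(\Sigma^{x,y})+\sigma_b^2\big]\langle\dot x_s,\dot y_t\rangle,\qquad \mathcal K_\varphi^{x,y}(s,0)=\mathcal K_\varphi^{x,y}(0,t)=\sigma_a^2. \tag{2}$$

Constants $C$ may depend on $\varphi,\sigma_a,\sigma_A,\sigma_b,d,\nu$ and on the parameters $p,R,J,\mu$ below. **They never depend on the width or the depth.**

### 3.2 Inputs of bounded variation

**Theorem 3.1.** *Let $\varphi$ be Lipschitz, and let $\sum_u|\Delta x_u|\le R$ for each $x\in\mathcal X$. Then $\mathbb E|K^N-K|^2\le C/N$ for all $N\geq1$.*

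*Idea of proof.* The Poincaré inequality controls the variance. For the mean, we remove one neuron and use Gaussian integration by parts to show that its feedback on itself is $O(N^{-1/2})$. See Appendix B.

**Corollary 3.2.** *Let $\varphi$ be Lipschitz. Sample $\nu$ paths of $\mathbb X$, with $\|\dot x\|_{L^2}\le R$, on a partition of mesh $|\mathcal D|$. Then*
$$\mathbb E|K^N-\mathcal K_\varphi|^2\le C\big(N^{-1}+|\mathcal D|\big).$$
*In particular, $\Phi^N(\mathcal X)$ converges in law to $\mathcal N(0,\mathcal K_\varphi)$ whenever $N\to\infty$ and $|\mathcal D|\to0$, at any relative speed.*

### 3.3 Rough inputs

We measure an input by its iterated sums. Consider rooted trees with vertices labelled by $\{1,\dots,d\}$, and let $|\tau|$ be the number of vertices of $\tau$. Write $\tau=[\tau_1,\dots,\tau_l]_k$ if the root has label $k$ and subtrees $\tau_1,\dots,\tau_l$, where $l\ge0$. For integers $s\le t$, define
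$$X^\tau_{s,t}=\sum_{s\le u<t}X^{\tau_1}_{s,u}\cdots X^{\tau_l}_{s,u}\,\Delta x^k_u,\qquad \omega(s,t)=\sum_{|\tau|\le p}\ \max_{s=t_0\le\dots\le t_n=t}\ \sum_i|X^\tau_{t_i,t_{i+1}}|^{p/|\tau|}.$$
Set $\|x\|_p=\omega(0,M)^{1/p}$. For $p<2$ this is equivalent to the ordinary $p$-variation. For $2\le p<3$ it also involves the sums $\sum_u(x_u-x_s)\otimes\Delta x_u$.

**Theorem 3.3.** *Let $p\ge1$, and let $\varphi$ be smooth with bounded derivatives of every positive order. Suppose that each $x\in\mathcal X$ satisfies*
$$\|x\|_p\le R,\qquad \max_uK^{x,x}(u,u)\le R^2. \tag{3}$$
*Then the following hold for all $N\ge1$.*

*(i) Let $G$ be a smooth function on symmetric matrices, bounded together with all its derivatives. There are numbers $c_1,c_2,\dots$, independent of $N$, such that for every $J\ge0$*
$$\Big|\mathbb E\,G(K^N)-G(K)-\sum_{j=1}^Jc_jN^{-j}\Big|\le CN^{-J-1},\qquad |c_1|,\dots,|c_J|\le C.$$
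*Here $C$ also depends on bounds for finitely many derivatives of $G$.*

*(ii) $\mathbb E[1\wedge|K^N-K|^2]\le C/N$. If $\varphi$ is bounded, then $\mathbb E|K^N-K|^2\le C/N$ and $|\mathbb EK^N-K|\le C/N$.*

*(iii) If $K\succeq\mu I$ with $\mu>0$, then $d_{\rm TV}\big(\Phi^N(\mathcal X),\mathcal N(0,K)\big)\le C/N$.*

**Remark.** The second bound in (3) concerns only the deterministic limit. It follows from the first, with a larger $R$, if $\varphi$ is bounded (Lemma C.3) or if $p=1$ (Gronwall's lemma). So $\tanh$ and $\mathrm{erf}$ need no such assumption, while GELU, SiLU and softplus are covered as long as the limiting variance stays bounded. For a single input, (iii) applies with $\mu=\sigma_a^2$.

**Remark (optimality).** For a constant input, $K^N=\|a\|_2^2$ has variance $2\sigma_a^4/N$. Moreover,
$$\mathbb E\cos(\Phi^N/\sigma_a)=(1+1/N)^{-N/2}=e^{-1/2}\big(1+\tfrac1{4N}+O(N^{-2})\big).$$
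Hence the order $1/N$ cannot be improved in Theorem 3.1, in the mean square bounds of (ii), or in (iii).

*Idea of proof.* We replace the network by a high-order Runge–Kutta scheme with about $N^\delta$ nodes. This scheme probes the weights only on an adaptively chosen subspace of small dimension. On that subspace the vector field has derivatives bounded independently of $N$, so rough path estimates apply. We expand the scheme in $1/N$ and show that it tracks the true network to any prescribed polynomial accuracy. The coefficients initially carry a factor $N^{C\delta}$, which we remove by comparing the expansions at widths $N$ and $2N$. See Appendix C.

### 3.4 The infinite-width-depth regime

For a weakly geometric $p$-rough path $\mathbf x$ on $[0,1]$, the infinite-depth network is the solution of
$$dS_t=\sum_k\big(A_k\varphi(S_t)+b_k\big)\,d\mathbf x^k_t,\qquad S_0=a. \tag{4}$$
We define $K^N$ and $\Phi^N$ from $S_1$ as before.

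**Theorem 3.4.** *Let $\varphi$ be smooth and bounded together with all its derivatives.*

*(a) For every $p\ge1$, $\mathcal K_\varphi$ extends to a positive semidefinite kernel on weakly geometric $p$-rough paths, continuous in $p$-variation. For $\nu$ such paths of $p$-variation at most $R$, the networks (4) satisfy*
$$\mathbb E|K^N-\mathcal K_\varphi|^2\le C/N,\qquad d_{\rm TV}\big(\Phi^N,\mathcal N(0,\mathcal K_\varphi)\big)\le C/N,$$
*the latter provided $\mathcal K_\varphi\succeq\mu I$.*

*(b) Sample $\nu$ continuous paths along partitions $\mathcal D_M$ with $|\mathcal D_M|\to0$. Assume that the paths have finite $p$-variation for some $p<2$, or that they satisfy Property (RIE) of [24] along $(\mathcal D_M)$ for some $p\in(2,3)$. Then there is a deterministic matrix $\mathcal K$ such that $K^N\to\mathcal K$ in $L^2$ and $\Phi^N\to\mathcal N(0,\mathcal K)$ in law as $M,N\to\infty$. This holds jointly at any relative speed, and in either iterated order.*

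Property (RIE) holds for almost every Brownian path along uniform partitions [24]. In that case the depth limit is driven by the Itô lift. The proof of Theorem 3.4 is in Appendix D.

## 4. Conclusion and future work

For smooth bounded activations, the finite-width error of a controlled ResNet is governed by the rough path size of its input, whatever the depth. The rates in the width are optimal.

Some cases are not covered. For activations that are only Lipschitz, we treat only bounded variation and do not obtain the total variation rate $1/N$. The proofs require Gaussian weights. We have not studied the inhomogeneous model of [1], or the growth of the constants in $R$.

## A. Preliminaries

### A.1 Hilbert coordinates

Let $H=\mathbb R\oplus(\mathbb R\oplus\mathbb R^N)^d\oplus\mathbb R^N$. The $d$ inner copies of $\mathbb R^N$ carry $\langle\cdot,\cdot\rangle_N$, and the other summands carry the standard inner product. Let $e^0$ be the unit vector of the first summand and $e^1,\dots,e^N$ the standard basis of the last. Let $\iota_k$ be the inclusion of the $k$-th copy of $\mathbb R\oplus\mathbb R^N$.

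Write $b_k=\sigma_b\hat b_k$ with $\hat b_k$ standard Gaussian. Define $W:H\to\mathbb R^N$ by
$$We^0=a/\sigma_a,\qquad W\iota_k(\beta,u)=\beta\hat b_k+A_ku/\sigma_A,$$
and let $We^1,\dots,We^N$ be new independent standard Gaussian vectors. The rows $W_1,\dots,W_N$ are then independent standard Gaussian vectors of $H$. Since $\dim H\le CN$, the operator norm of $W$ into $(\mathbb R^N,\|\cdot\|_2)$ satisfies $\mathbb P(\|W\|>C+t)\le e^{-Nt^2/2}$.

With these definitions $S_u=Wh_u$, where
$$h_0=\sigma_ae^0,\qquad h_{u+1}=h_u+\sum_kf_k(h_u)\Delta x_u^k,\qquad f_k(h)=\iota_k\big(\sigma_b,\sigma_A\varphi(Wh)\big). \tag{5}$$
For smooth $\varphi$ and $l\ge1$,
$$D^lf_k(h)[v_1,\dots,v_l]=\iota_k\big(0,\sigma_A\varphi^{(l)}(Wh)\,Wv_1\cdots Wv_l\big). \tag{6}$$

The infinite-width model has the same form. Take a probability space $\Omega'$ generated by an i.i.d. standard Gaussian sequence. Replace the inner copies of $\mathbb R^N$ by $L^2(\Omega')$ and the last summand by $\ell^2$. Replace $W$ by a linear isometry $\bar W$ from the resulting separable space $\bar H$ onto the closed span of the sequence. A bar denotes objects of this model. Then
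$$\langle\bar f_k(h),\bar f_{k'}(h')\rangle=1_{k=k'}\big[\sigma_b^2+\sigma_A^2V_\varphi(\mathrm{Gram}(h,h'))\big], \tag{7}$$
so $K^{x,y}(u,v)=\langle\bar h_u(x),\bar h_v(y)\rangle$.

If $\varphi$ is Lipschitz, so is $\bar f_k$. If $\varphi$ is as in Theorem 3.3, then $\bar f_k$ is smooth with bounded derivatives of every positive order. This follows from (6), Hölder's inequality and the equivalence of Gaussian moments.

### A.2 Adapted vectors

Call $v_1,\dots,v_n\in H$ *adapted* if each $v_r$ is a measurable function of $Wv_1,\dots,Wv_{r-1}$.

**Lemma A.1.** *Let $v_1,\dots,v_n$ be adapted, with $n\le N$. There are orthonormal vectors $o_1,\dots,o_n$ with $v_r\in\mathrm{span}(o_1,\dots,o_r)$ such that $Z=(Wo_1,\dots,Wo_n)$ has i.i.d. $\mathcal N(0,1)$ entries. If the $v_r$ are linearly independent, these are their Gram–Schmidt vectors.*

*If $q\ge2$ and $n\le N^{2/q}$, then with probability at least $1-(N+1)e^{-n/2}$, every $v\in\mathrm{span}(v_1,\dots,v_n)$ satisfies*
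$$\|Wv\|_q\le C_q\|v\|,\qquad\|Wv\|_\infty\le2\sqrt n\,\|v\|.$$

*Proof.* Apply Gram–Schmidt, choosing a new unit vector by a fixed rule whenever $v_r$ lies in the previous span. Then $o_r$ is determined by $Wo_1,\dots,Wo_{r-1}$. Given these vectors, $W$ is still standard Gaussian on $\{o_1,\dots,o_{r-1}\}^\perp$. This proves the first claim.

By the Chevet–Gordon inequality [23], the norm of $Z$ from $\ell^2$ to unnormalized $\ell^q$ has mean at most $\sqrt n+C_qN^{1/q}$. Each row of $Z$ has mean length at most $\sqrt n$. These $N+1$ quantities are $1$-Lipschitz in $Z$, so each exceeds its mean by $\sqrt n$ with probability at most $e^{-n/2}$. ∎

## B. Proof of Theorem 3.1

By mollification we may assume that $\varphi$ is smooth with bounded $\varphi''$. The constants will depend on $\varphi$ only through $|\varphi(0)|$ and its Lipschitz constant. Let $\Xi$ denote any bound of the form $Ce^{C\|W\|}$. All its moments are bounded uniformly in $N$.

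**Step 1: variances.** Gronwall's lemma gives $\|h_u\|\le\Xi$ and $\|\bar h_u\|\le C$. It also shows that the derivative of $h_u$ with respect to $W$, in a direction $B$, is
$$\partial_Bh_u=\sum_{v<u}|\Delta x_v|\,\mathcal J_{u,v}Bh_v, \tag{8}$$
where $\mathcal J_{u,v}:(\mathbb R^N,\|\cdot\|_2)\to H$ has norm at most $\Xi$.

We have $\|Bh\|_2\le N^{-1/2}|B|\,\|h\|$. So for any two states $h=h_u(x)$ and $h'=h_v(y)$, the variables
$$Q=\langle h,h'\rangle,\qquad U=\langle\varphi(Wh),\varphi(Wh')\rangle_N,\qquad\langle Wh,Wh'\rangle_N$$
have gradients bounded by $\Xi N^{-1/2}$. By the Gaussian Poincaré inequality, their variances are at most $C/N$.

**Step 2: removing a neuron.** Define $h^\circ_u$ by (5), with the first coordinate of $\varphi(Wh)$ replaced by zero. It is independent of $W_1$, and $\sigma_a\le\|h_u^\circ\|\le\Xi$. The difference $\xi=h_u-h_u^\circ$ satisfies
$$\|\xi\|\le\Xi N^{-1/2}\sum_{v<u}|\Delta x_v|\,|\varphi(W_1h_v)|.$$
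The neurons are exchangeable, so $\mathbb E[\Xi^2\varphi(W_1h_v)^2]=\mathbb E[\Xi^2\|\varphi(Wh_v)\|_2^2]\le C$. Hence $\mathbb E[\Xi^2\|\xi\|^2]\le C/N$.

By (8), the Jacobian $D\xi$ with respect to $W_1$ is a sum of rank-one maps whose norms add up to at most $\Xi N^{-1/2}$. This bounds both its trace and its Hilbert–Schmidt norm. The Gaussian divergence identity (see [25])
$$\mathbb E(W_1\xi-\operatorname{tr}D\xi)^2=\mathbb E\|\xi\|^2+\mathbb E\operatorname{tr}\big((D\xi)^2\big)$$
therefore gives $\mathbb E(W_1\xi)^2\le C/N$.

Given the other rows, $(W_1h^\circ,W_1h'^\circ)$ is Gaussian with covariance $\Sigma^\circ=\mathrm{Gram}(h^\circ,h'^\circ)$. Using exchangeability again,
$$\mathbb EU=\mathbb EV_\varphi(\Sigma^\circ)+O(N^{-1/2}),\qquad\mathbb E\langle Wh,Wh'\rangle_N=\mathbb EQ+O(N^{-1/2}). \tag{9}$$

**Step 3: closing the recursion.** On covariance matrices with diagonal entries in $[\sigma_a^2,s^2]$, the map $V_\varphi$ is $C(1+s)$-Lipschitz. Indeed, its partial derivatives are $\mathbb E[\varphi'(z_1)\varphi'(z_2)]$, $\frac12\mathbb E[\varphi''(z_1)\varphi(z_2)]$ and the symmetric term. The second is bounded using
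$$\Sigma_{11}\mathbb E[\varphi''(z_1)\varphi(z_2)]=\mathbb E[z_1\varphi'(z_1)\varphi(z_2)]-\Sigma_{12}\mathbb E[\varphi'(z_1)\varphi'(z_2)].$$
Let $\Sigma=\mathrm{Gram}(h,h')$ and let $\bar\Sigma$ be its infinite-width counterpart. Steps 1 and 2 now yield
$$\|U-V_\varphi(\bar\Sigma)\|_{L^2}\le CN^{-1/2}+C\|\Sigma-\bar\Sigma\|_{L^2}.$$

Assign to $h_u(x)$ the length $\ell_u=\sum_{v<u}|\Delta x_v|$. Let $\epsilon(t)$ be the largest value of $\|Q-\bar Q\|_{L^2}$ over pairs of states of length at most $t$. The inner products $Q$ satisfy (1) with $U$ in place of $V_\varphi$. Subtract (1), and use that $\epsilon$ is nondecreasing, so that $\sum_{v<u}|\Delta x_v|\epsilon(\ell_v)\le\int_0^{\ell_u}\epsilon$. This gives
$$\epsilon(t)\le CN^{-1/2}+C\int_0^t\epsilon(s)\,ds,\qquad t\le R.$$
Thus $\epsilon(R)\le CN^{-1/2}$. Step 1 and (9) finish the proof. ∎

## C. Proof of Theorem 3.3

### C.1 Explicit schemes

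In this subsection, $f=(f_k)$ are arbitrary smooth fields on a Hilbert space. Let $\|f\|_{(r)}$ be the largest supremum norm of their derivatives of orders $0,\dots,r$. Define the elementary differentials by $F_{[\tau_1,\dots,\tau_l]_k}=D^lf_k[F_{\tau_1},\dots,F_{\tau_l}]$.

An *explicit scheme* started at $h$ has nodes
$$y^r=h+\sum_{r'<r}\sum_k\gamma^k_{rr'}f_k(y^{r'}).$$
Its *tree coefficients* are given by $Y_r^{[\tau_1,\dots,\tau_l]_k}=\sum_{r'}\gamma^k_{rr'}Y_{r'}^{\tau_1}\cdots Y_{r'}^{\tau_l}$. We use the classical B-series expansion [22, §III.1]. If $\gamma$ is replaced by $\lambda\gamma$, the Taylor series of $y^r$ at $\lambda=0$ is
$$h+\sum_\tau\lambda^{|\tau|}Y_r^\tau F_\tau(h)/\mathsf s(\tau),$$
where $\mathsf s(\tau)$ is the symmetry factor of $\tau$.

The Euler steps from time $s$ to time $t$ form such a scheme, whose last node has coefficients $X^\tau_{s,t}$. Put
$$P^m_{s,t}(h)=h+\sum_{|\tau|\le m}X^\tau_{s,t}F_\tau(h)/\mathsf s(\tau).$$

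The function $\omega$ is superadditive. Any subdivision of $[s,t]$ into blocks therefore has two properties.

- **Halving.** There is a block such that the parts to its left and to its right each have $\omega\le\omega(s,t)/2$. Take the last block whose left part satisfies this bound.
- **Grouping.** For $\epsilon>0$, the blocks form at most $2+2\omega(s,t)/\epsilon$ consecutive groups, each of which is a single block or has $\omega\le\epsilon$. Alternate between a maximal group with $\omega\le\epsilon$, possibly empty, and a single block.

**Lemma C.1.** *For every tree $\tau$, $|X^\tau_{s,t}|\le C_\tau\,\omega(s,t)^{|\tau|/p}$.*

*Proof.* For $|\tau|\le p$ this follows from the definition of $\omega$. Induction on the definition of $X^\tau$ shows that $X^\tau_{s,t}-X^\tau_{s,u}-X^\tau_{u,t}$ is a fixed polynomial in the coefficients of smaller trees on $[s,u]$ and $[u,t]$. It is homogeneous of degree $|\tau|$ when each tree is weighted by its size.

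For $|\tau|>p$, $X^\tau$ vanishes on single steps. Induct on $|\tau|$ and then on $t-s$. Halving gives
$$|X^\tau_{s,t}|\le\big(2^{1-|\tau|/p}C_\tau+C\big)\omega(s,t)^{|\tau|/p},$$
which closes the induction for large $C_\tau$. ∎

**Lemma C.2.** *For every $m$ and $s<t$, there is an explicit scheme with at most $C_m$ nodes and $|\gamma^k_{rr'}|\le C_m\omega(s,t)^{1/p}$, whose last node has coefficients $X^\tau_{s,t}$ for $|\tau|\le m$.*

*Proof.* We claim that one fixed scheme realizes any prescribed values $(Y^\tau)_{|\tau|\le m}$ at an additional last node, whose weights $\gamma$ are linear in $Y$. For $m=1$, the single node $h$ suffices.

Assume the claim for $m-1$. Choose a finite set of vectors $(Y^\tau)_{|\tau|<m}$ on which the monomials $Y^{\tau_1}\cdots Y^{\tau_l}$ with $\sum_i|\tau_i|<m$ are linearly independent. Adjoin nodes realizing these vectors. For each $k$, the equations prescribing the coefficients of the trees $[\tau_1,\dots,\tau_l]_k$ at a last node are linear in its weights and have full row rank. This proves the claim.

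Let $\rho=\omega(s,t)^{1/p}$. If $\rho=0$, take $\gamma=0$. Otherwise apply the claim to $X^\tau_{s,t}/\rho^{|\tau|}$, which is bounded by Lemma C.1, and multiply all weights by $\rho$. ∎

We call the map from $h$ to the last node the *$m$-step* of $[s,t]$. When $t=s+1$, we take the Euler step itself.

**Lemma C.3.** *Let $\lfloor p\rfloor\le m'\le m$ and $\|f\|_{(2m'+2)}\le\Lambda$. Let $\mathcal R$ be the composition of the $m$-steps of any subdivision of $[s,t]$, and let $\rho=\omega(s,t)^{1/p}$. There are $\rho_0,C>0$, depending only on $p,d,m$, such that:*

*(i) If $\Lambda\rho\le\rho_0$, then $\|\mathcal R-P^{m'}_{s,t}\|_{C^1}\le C(\Lambda\rho)^{m'+1}$.*

*(ii) In general, $\|\mathcal R-\mathrm{id}\|_\infty\le C(1+\Lambda\rho)^p(1+\rho\|f\|_{(0)})$. The Lipschitz constant of $\mathcal R$ is bounded in terms of $p,d,m$ and an upper bound for $\Lambda\rho$.*

The finest subdivision gives the Euler scheme, so the lemma applies to it too.

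*Proof.* Rescale so that $\Lambda=1$. Use the norm $\|g\|_{C^1}=\|g\|_\infty+\|Dg\|_\infty$, and write $P=P^{m'}$ and $\theta=(m'+1)/p>1$.

For one block, Taylor's formula in $\lambda$ gives the bound $C_1\rho^{m'+1}$. Next, for $s\le u\le v\le t$,
$$\|P_{v,t}\circ P_{u,v}\circ P_{s,u}-P_{s,t}\|_{C^1}\le C\rho^{m'+1}. \tag{10}$$
To see this, scale the increments by $\lambda$. The two maps have the same Taylor polynomial of order $m'$ in $\lambda$, because Euler maps compose exactly. By Lemma C.1, their $\lambda$-derivatives of order $m'+1$ are $O(\rho^{m'+1})$ in $C^1$. This uses at most $2m'+1$ derivatives of $f$.

We prove (i) with a constant $C_2\ge C_1$ by induction on the number of blocks, assuming $C_2\rho_0^{m'}\le1$. Halving splits $\mathcal R$ into three factors. Each factor is within $C\rho$ of the identity in $C^1$, and each corresponding map $P$ is within $C\rho$ of the identity in $C^2$. Here $C$ does not depend on $C_2$.

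Replace the factors by their maps $P$, from the outermost to the innermost, and then use (10). The total error is at most
$$\big[(1+C\rho_0)(2^{1-\theta}C_2+C_1)+C\big]\rho^{m'+1}.$$
This is at most $C_2\rho^{m'+1}$ if we choose $C_2$ large and then $\rho_0$ small.

For (ii), use grouping with $\epsilon=\rho_0^p$. Apply (i) to the small groups, and bound the remaining single $m$-steps directly. ∎

### C.2 The compressed network

**Parameters.** Fix $J\ge1$, and put $J'=J+3$ and $r_0=2\lfloor p\rfloor+2$. Let $0<\delta\le\min(\frac1{10},\frac1{2r_0})$, and set
$$m=\lceil4pJ'/\delta\rceil,\qquad L=\lceil J'/\delta\rceil.$$
For a large integer $N_1$, we treat all widths $N\in[N_1,4N_1]$ with the same parameters
$$T=\lceil N_1^\delta\rceil,\qquad\eta=T^{-5},\qquad\kappa=T^{-1/(2p)}.$$
Then $\kappa^m\le CN^{-2J'}$ and $T^{-L}\le CN^{-J'}$.

The symbol $\Theta$ denotes a bound $CT^{C_0}$ whose **exponent $C_0$ depends only on $J$**. The prefactor may depend on $m$ and $L$. We enlarge $\Theta$ finitely many times, and fix $\delta$ so small that always $\Theta\le CN^{1/4}$.

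An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $C_AN^{-A}$ for every $A$, uniformly over inputs satisfying (3). Polynomially many such events hold simultaneously w.o.p. In particular, $\|W\|\le C$ w.o.p.

**Cut-off.** Let $\chi$ be smooth, compactly supported and equal to $1$ on $[0,(R+2)^2]$. From now on, multiply $f_k(h)$ and $\bar f_k(h)$ by $\chi(\|h\|^2)$. By (3), this does not change the infinite-width trajectory. Proposition C.6 shows that w.o.p. it does not change the finite-width one. We now have
$$\|\bar f\|_{(r)}\le C_r,\qquad\text{and w.o.p.}\qquad\|f\|_{(1)}\le C,\quad\|f\|_{(2)}\le C\sqrt N.$$

**Good subspaces.** Call $E\subset H$ *good* if $\|Wv\|_{2r_0}\le C\|v\|$ and $\|Wv\|_\infty\le C\sqrt T\|v\|$ for all $v\in E$. By Lemma A.1, the span of an adapted family of at most $CT$ vectors is good w.o.p. (If necessary, pad the family with zeros to size $T$.)

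Define $f^E$ by replacing $W$ with $W\pi_E$ in $f$, where $\pi_E$ is the orthogonal projection. For good $E$, formula (6) and Hölder's inequality give
$$\|f^E\|_{(r_0)}\le C,\qquad\|f^E\|_{(j)}\le C_jT^{j/2}. \tag{11}$$
Moreover, $f^E(h)=f(h)$ and $Df^E(h)v=Df(h)v$ for $h,v\in E$.

**Compression.** By grouping, divide the time interval of each input into at most $2T+2$ blocks $[t_j,t_{j+1}]$. Each block is a single step or has $\omega\le R^p/T$. Let $\mathcal R_j$ be its $m$-step, and set $\hat h_0=h_0$ and $\hat h_{j+1}=\mathcal R_j(\hat h_j)$.

List the nodes of all these schemes, for all inputs, as $h^1,\dots,h^n$, where $n\le CT$. They solve
$$y^r=h_0+\sum_{r'<r}\sum_k\gamma^k_{rr'}f_k(y^{r'})+\xi^r \tag{12}$$
with zero *defects* $\xi^r$. The weights satisfy $|\gamma^k_{rr'}|\le C$ and do not depend on $N$. For deterministic defects, the solution of (12) is adapted.

Let $\hat K^N$ be the empirical kernel of the final nodes, and $\hat K$ the Gram matrix of the final nodes at infinite width.

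At infinite width, Lemma C.3(i) with $m'=m$ bounds the error on each block by $C\kappa^{2m}$. Part (ii) propagates these errors with a bounded Lipschitz constant. Therefore the compressed and exact trajectories differ by at most $CN^{-J'}$ at the times $t_j$, and
$$|\hat K-K|\le CN^{-J'}. \tag{13}$$

**Lemma C.4.** *Consider (12) with the fields $\bar f$, or with $f^E$ for a good $E$.*

*(i) Defects move each node by at most $CT\max_r\|\xi^r\|$.*

*(ii) Let the defects be affine in a parameter $t$, with velocities of norm at most $1$. Wherever $\max_r\|\xi^r\|\le cT^{-3}$, for a small constant $c$, we have $\|y^r\|\le CT$ and $\|\partial_t^jy^r\|\le C_jT^{4j-3}$ for $j\ge1$. In particular, inner products of nodes have $j$-th derivative $O(T^{4j})$.*

*Proof.* (i) Let $\hat y_j$ be $h_0$ plus the terms in (12) that come from blocks before the $j$-th. The nodes of block $j$ are within $C\max\|\xi^r\|$ of the nodes of the $m$-step started at $\hat y_j$. The same bound holds for $\hat y_{j+1}-\mathcal R_j(\hat y_j)$. By (11) and Lemma C.3(ii) with $m'=\lfloor p\rfloor$, compositions of consecutive $\mathcal R_j$ are $C$-Lipschitz. Summing over blocks proves (i).

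(ii) The bound on $y^r$ holds because the fields are bounded. Differentiating (i) at zero defect shows that the linearization of (12) there has an inverse of norm at most $CT$, in the maximum norm over nodes.

Defects of size $cT^{-3}$ move the nodes by $O(cT^{-2})$, and hence change the linearization by $O(cT^{-1})$. For small $c$, the inverse still has norm at most $CT$. This gives the case $j=1$.

For $j\ge2$, the vector $\partial_t^jy$ solves the linearized system with a forcing term. By induction, the chain rule and (11), this term is at most
$$C\sum_{l=2}^jT\cdot T^{l/2}\cdot T^{4j-3l}\le CT^{4j-4}.$$
Multiplying by $CT$ completes the induction. ∎

### C.3 Expansion of the compressed network

**Proposition C.5.** *There is a polynomial $\mathcal P$ of degree at most $J$, with $\mathcal P(0)=0$ and coefficients bounded by $\Theta$, such that for all $N\in[N_1,4N_1]$*
$$\mathbb E\,G(\hat K^N)=G(\hat K)+\mathcal P(1/N)+O(\Theta N^{-J-1/2}).$$
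*Moreover, w.o.p. $\hat K^N-\hat K$ and all the differences $\|h^r\|^2-\|\bar h^r\|^2$ are $O(1/T)$.*

*Proof.* **Step 1: removing degeneracy.** Let $\hat K^N(t)$ and $\hat K(t)$ be the kernels obtained from (12) with defects $\xi^r=te^r$. Let $E$ be the span of the finite-width nodes for $t=0,\eta,\dots,L\eta$. It is good w.o.p., and at these values of $t$ the fields $f$ and $f^E$ produce the same nodes.

Apply Lemma C.4(ii) to $f^E$ on $[0,L\eta]$ and take an $L$-th finite difference. W.o.p.,
$$G(\hat K^N)=\sum_{j=1}^L(-1)^{j+1}\binom LjG(\hat K^N(j\eta))+O\big((T^4\eta)^L\big). \tag{14}$$
The error is $O(N^{-J'})$, and the same formula holds at infinite width. Also, the kernels and the squared norms of the nodes change by $O(T^4\eta)=O(1/T)$ between $t=0$ and $t=\eta$. It therefore suffices to prove the proposition for each fixed $t\in\{\eta,\dots,L\eta\}$.

**Step 2: an equation with independent samples.** Let $Q$ be the Gram matrix of the nodes. The $e^r$ are orthogonal to $h_0$ and to the ranges of the fields, so $Q\succeq t^2I$.

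Let $\Gamma(Q)$ be the lower triangular Cholesky factor. By Lemma A.1, $(W_iy^r)_{r\le n}=\Gamma(Q)z_i$, where $z_1,\dots,z_N$ are independent standard Gaussian vectors in $\mathbb R^n$. Put $u=\varphi(\Gamma(Q)z)$ and
$$\Psi(Q,z)_{rs}=\sigma_a^2+t^21_{r=s}+\sum_{r'<r,\;s'<s}\langle\gamma_{rr'},\gamma_{ss'}\rangle\,\chi(Q_{r'r'})\chi(Q_{s's'})\big(\sigma_b^2+\sigma_A^2u_{r'}u_{s'}\big).$$
Let $\Upsilon(Q,z)$ be the submatrix of $\Gamma(Q)zz^\top\Gamma(Q)^\top$ indexed by the final nodes. Write $\Psi_N,\Upsilon_N$ for the averages over $z_1,\dots,z_N$, and $\bar\Psi,\bar\Upsilon$ for the Gaussian expectations. Then
$$Q=\Psi_N(Q),\qquad\hat K^N(t)=\Upsilon_N(Q),\qquad\bar Q=\bar\Psi(\bar Q),\qquad\hat K(t)=\bar\Upsilon(\bar Q).$$

The leading $r\times r$ corner of $\Psi$ depends only on the leading $(r-1)\times(r-1)$ corner of $Q$. Hence each fixed point equation has a unique positive definite solution, and $D\bar\Psi(\bar Q)$ is nilpotent.

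On a ball of radius $1/\Theta$ around $\bar Q$, the derivatives of $\Psi$ and $\Upsilon$ up to order $2J+1$ are at most $\Theta(1+|z|)^{2J+3}$. Indeed, $T^{-10}I\preceq\bar Q\preceq\Theta I$, and
$$\Gamma\big(\bar\Gamma(I+B)\bar\Gamma^\top\big)=\bar\Gamma\,\Gamma(I+B),\qquad\bar\Gamma=\Gamma(\bar Q).$$
For small $|B|$, the matrix $Y=\Gamma(I+B)-I$ solves the contraction equation $Y=\mathrm{low}(B-YY^\top)$, where $\mathrm{low}$ keeps the strictly lower triangle and half the diagonal. So its derivatives are bounded independently of $n$.

**Step 3: the linear response is polynomially bounded.** Let $\mathcal L=(I-D\bar\Psi(\bar Q))^{-1}$. For a unit vector $w\in\mathbb R^n$, add the further defects $\epsilon w_re^{n+1}$ at infinite width. The Gram matrix becomes the solution of
$$\bar Q(\epsilon)=\bar\Psi(\bar Q(\epsilon))+\epsilon^2ww^\top.$$
Differentiating gives $\bar Q'(0)=0$ and $\bar Q''(0)=2\mathcal L(ww^\top)$. By Lemma C.4(ii), the entries of $\bar Q''(0)$ are $O(T^8)$. The spectral decomposition of symmetric matrices now gives $\|\mathcal L\|\le\Theta$.

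**Step 4: expansion.** Let $\zeta$ collect the entries of all derivatives at $\bar Q$, of orders $0,\dots,2J$, of $\Psi_N-\bar\Psi$ and $\Upsilon_N-\bar\Upsilon$. There are at most $\Theta$ entries. Each is an average of $N$ i.i.d. centred variables with $L^q$ norms at most $C_q\Theta$. By Rosenthal's and Markov's inequalities, at the cost of one more factor $T$, w.o.p.
$$|\zeta|\le\Theta N^{-1/2},\qquad\max_i|z_i|\le\Theta.$$

On this event consider the map
$$\mathcal T(B)=\mathcal L\big(\Psi_N(\bar Q+B)-\bar Q-D\bar\Psi(\bar Q)B\big).$$
We have $|\mathcal T(0)|\le\Theta N^{-1/2}$. On the ball of twice this radius, $\mathcal T$ has Lipschitz constant at most $\Theta N^{-1/2}$, with a larger $\Theta$. So it has a fixed point there, which equals $Q-\bar Q$ by uniqueness. Thus $Q-\bar Q$ and $\hat K^N(t)-\hat K(t)$ are $O(\Theta N^{-1/2})$. This proves the last assertion of the proposition.

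Starting at $0$, iterate $2J$ times the Taylor polynomial of $\mathcal T$ of degree $2J$. The result is a polynomial in $\zeta$, within $\Theta N^{-J-1/2}$ of $Q-\bar Q$. Substituting it into the Taylor polynomials of $\Upsilon_N$ and $G$ gives, w.o.p.,
$$G(\hat K^N(t))=G(\hat K(t))+\Pi(\zeta)+O(\Theta N^{-J-1/2}).$$
The polynomial $\Pi$ does not depend on $N$ and has no constant term. Its degree is bounded in terms of $J$, and its coefficients by $\Theta$.

The exceptional event is negligible in expectation, since $G$ is bounded and $\mathbb E\,\Pi(\zeta)^2\le\Theta$. The expectation of a nonconstant monomial in centred i.i.d. averages is a polynomial in $1/N$ without constant term. Here its coefficients are at most $\Theta$. Discarding powers above $J$ and using (14) completes the proof. ∎

### C.4 Accuracy of the compression at finite width

**Proposition C.6.** *W.o.p., the Euler trajectory of each input satisfies $\|h_{t_j}-\hat h_j\|\le N^{-J'}$ for all $j$ and $\|h_u\|\le R+2$ for all $u$. In particular, the cut-off has no effect and $|K^N-\hat K^N|\le CN^{-J'}$.*

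*Proof.* By (3), the estimate preceding (13) and Proposition C.5, w.o.p. $\|\hat h_j\|\le R+1$ for all $j$.

**Step 1: Jacobians.** Fix $j$ and a deterministic unit vector $v\in H$. Differentiate all subsequent nodes with respect to the starting point $\hat h_j$, in direction $v$. The nodes, followed by these derivatives, form an adapted family of size $O(T)$. Its span $E$ is good w.o.p.

Both the nodes and their derivatives are unchanged when $f$ is replaced by $f^E$. So Lemma C.3(ii) bounds the derivatives of the points $\hat h_{j'}$ by $C$. Let $v$ run through an orthonormal basis of $H$, and bound the operator norm by the Hilbert–Schmidt norm. W.o.p.,
$$\|D\mathcal R_{j'-1}(\hat h_{j'-1})\cdots D\mathcal R_j(\hat h_j)\|\le C\sqrt N\qquad\text{for all }j<j'. \tag{15}$$

**Step 2: no neuron is exceptionally large.** Write $X\prec Y$ if, for each $\epsilon>0$, w.o.p. $X\le N^\epsilon Y$. Fix $j$ and abbreviate $F_\tau=F_\tau(\hat h_j)$. We claim that
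$$\|F_\tau\|+\|WF_\tau\|_\infty\prec1\qquad(|\tau|\le m). \tag{16}$$

For a neuron $i$, define $f^{(i)}$ by setting the $i$-th coordinate of $\varphi(Wh)$ to zero. Its nodes, and its elementary differentials $F^{(i)}_\tau$ at the corresponding point $\hat h^{(i)}_j$, are independent of $W_i$.

List the nodes of both systems, followed by all $F_\tau$ and $F^{(i)}_\tau$ in order of increasing $|\tau|\le m$. By (6), this is an adapted family of size $O(T)$. Its span $E_i$ is good w.o.p.

On $E_i$ we have $\|f_k-f_k^{(i)}\|\le C\sqrt{T/N}$. So the nodes of $f^{(i)}$ solve (12) for $f^{E_i}$ with defects $O(T^{3/2}N^{-1/2})$. By Lemma C.4(i),
$$\|\hat h_j-\hat h_j^{(i)}\|\le C\beta,\qquad\beta=T^{5/2}N^{-1/2}.$$
Note that $\sqrt T\beta\le1$ for large $N$, and that the cut-off is inactive near both points.

We prove by induction on $|\tau|$, for all $i$ simultaneously, that
$$\|F_\tau\|\prec1,\qquad\|F_\tau-F^{(i)}_\tau\|\prec\beta,\qquad\|WF_\tau\|_\infty+\|WF_\tau^{(i)}\|_\infty\prec1.$$
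For one-vertex trees, the first two bounds follow from the estimates above. For larger trees they follow from (6) and the induction hypothesis. We bound one factor of each product in $\|\cdot\|_2$ and the others in $\|\cdot\|_\infty$. The deleted coordinate contributes $\prec N^{-1/2}$.

Since $E_i$ is good, the second bound implies $\|W(F_\tau-F^{(i)}_\tau)\|_\infty\prec\sqrt T\beta\le1$. Given the other rows, $W_iF^{(i)}_\tau$ is Gaussian with standard deviation $\|F^{(i)}_\tau\|\prec1$. Hence $|W_iF_\tau|\prec1$ for every $i$. This gives the third bound and proves (16).

**Step 3: the error on one block.** A single-step block is reproduced exactly, so consider a block with $\omega\le R^p/T$. Put $\tilde F_\tau=\kappa^{|\tau|}F_\tau$. By (16), w.o.p.
$$\|\tilde F_\tau\|+\|W\tilde F_\tau\|_\infty\le\kappa^{|\tau|/2}\qquad(|\tau|\le m).$$
Define a new Hilbert norm on $H$ by
$$\|v\|_*^2=\min\Big\{\sum_{|\tau|\le m}c_\tau^2+N\|v''\|^2\ :\ v=v'+v'',\quad v'=\sum_{|\tau|\le m}c_\tau\tilde F_\tau\Big\}.$$
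Then $\|v\|_*\le\sqrt N\|v\|$ and $\|v\|+\|Wv\|_\infty\le C\|v\|_*$. The $*$-unit ball has radius $o(1)$ in $H$, so the cut-off is inactive on its translate by $\hat h_j$.

We claim that, for $l\ge0$ and $v_0,\dots,v_l$ in the $*$-unit ball,
$$\|D^lf_k(\hat h_j+v_0)[v_1,\dots,v_l]\|_*\le C_l/\kappa. \tag{17}$$
Decompose each $v_i=v_i'+v_i''$ optimally. By (6), replacing every $v_i$ by $v_i'$ changes the expression by $O(N^{-1/2})$ in $H$, hence by $O(1)$ in the $*$-norm.

Now Taylor expand in $v_0'$ to order $m-1$. The remainder has $H$-norm at most $C\|Wv_0'\|_\infty^m\le C\kappa^{m/2}\le CN^{-1/2}$. The other terms form a bounded linear combination of vectors
$$D^{l'}f_k(\hat h_j)[\tilde F_{\tau_1},\dots,\tilde F_{\tau_{l'}}]=\kappa^{|\tau|-1}F_\tau,\qquad\tau=[\tau_1,\dots,\tau_{l'}]_k.$$
If $|\tau|\le m$, such a vector equals $\tilde F_\tau/\kappa$, which has $*$-norm at most $1/\kappa$. If $|\tau|>m$, then (6) bounds its $H$-norm by $C\kappa^{(|\tau|-1)/2}\le CN^{-1/2}$. This proves (17).

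Multiply the fields by a smooth function of $\|h-\hat h_j\|_*^2$ that equals $1$ on the $*$-ball of radius $2/3$ and is supported in the open unit ball. Apply Lemma C.3(i) in the norm $\|\cdot\|_*$, with $m'=m$, $\Lambda=C/\kappa$ and $\rho\le R\kappa^2$.

Starting from $\|h-\hat h_j\|_*\le1/2$, all Euler states in the block and all nodes of $\mathcal R_j$ stay within $*$-distance $C\kappa$ of $h$. So the new cut-off is inactive. Both the Euler map $\mathcal E_j$ of the block and $\mathcal R_j$ are within $C\kappa^{m+1}$ of $P^m_{t_j,t_{j+1}}$. Therefore
$$\|\mathcal E_j(h)-\mathcal R_j(h)\|\le CN^{-2J'}\qquad\text{whenever }\|h-\hat h_j\|\le N^{-J'}. \tag{18}$$

**Step 4: summing the errors.** Let $w_j=h_{t_j}-\hat h_j$. We have $\|D^2\mathcal R_j\|\le C\sqrt N$. As long as $\|w_j\|\le N^{-J'}$, (18) gives
$$w_{j+1}=D\mathcal R_j(\hat h_j)w_j+O(N^{1/2-2J'}).$$
By (15) and variation of constants, $\|w_{j+1}\|\le CTN^{1-2J'}\le N^{-J'}$. This closes the induction on $j$. By Step 3, the states inside each block are within distance $1$ of $\hat h_j$, so they have norm at most $R+2$. ∎

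### C.5 Conclusion of the proof

**Part (i).** Put $g(N)=\mathbb E\,G(K^N)-G(K)$, which does not depend on the compression. Take $N_1=2^iN_0$, where $N_0$ is a large constant. By (13) and Propositions C.5 and C.6, there are coefficients $c_j^{(i)}$ with
$$g(N)=\sum_{j=1}^Jc_j^{(i)}N^{-j}+O(N_1^{-J-1/4})\quad\text{on }[N_1,4N_1],\qquad|c_j^{(i)}|\le CN_1^{1/4}.$$

The expansions with indices $i$ and $i+1$ are both valid on $[2N_1,4N_1]$. Lagrange interpolation at $J+1$ integers spread evenly over this interval gives
$$|c_j^{(i+1)}-c_j^{(i)}|\le CN_1^{\,j-J-1/4}.$$
These bounds are summable in $i$. Thus $c_j^{(i)}$ converges to a limit $c_j$, with $|c_j|\le|c_j^{(0)}|+C\le C$ and $|c_j-c_j^{(i)}|\le CN_1^{\,j-J-1/4}$. It follows that
$$g(N)=\sum_{j=1}^Jc_jN^{-j}+O(N^{-J-1/4}).$$
For $N<N_0$ this is trivial because $G$ is bounded. The $c_j$ do not depend on $J$, by uniqueness of asymptotic expansions. Using the result with $J+1$ in place of $J$ proves (i).

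**Part (ii).** Apply (i) with $J=0$ to $G(K')=2(1-e^{-|K'-K|^2})$, which dominates $1\wedge|K'-K|^2$.

Now let $\varphi$ be bounded. The original fields (5) satisfy $\|f\|_{(0)}\le C$ and $\|f\|_{(r_0)}\le C(1+\sqrt N\|W\|)^{r_0}$. By Lemma C.3(ii), $\mathbb E|K^N|^4\le CN^C$. By (13) and Propositions C.5 and C.6, $|K^N-K|\le1$ w.o.p. So the Cauchy–Schwarz inequality removes the truncation. The same argument, applied to smoothly truncated entries of $K'-K$, bounds the bias.

**Part (iii).** Let $0\le\vartheta\le1$ be smooth, supported in $\{|K'-K|\le\mu/2\}$, with $\vartheta(K)=1$. For a Borel set $\mathcal B\subset\mathbb R^\nu$, put
$$G(K')=\vartheta(K')\,\mathcal N(0,K')(\mathcal B).$$
Differentiating the Gaussian density bounds the derivatives of $G$ uniformly in $\mathcal B$. Since $\Phi^N(\mathcal X)$ is conditionally $\mathcal N(0,K^N)$,
$$|\mathbb P(\Phi^N(\mathcal X)\in\mathcal B)-\mathbb E\,G(K^N)|\le\mathbb E[1-\vartheta(K^N)].$$
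Apply (i) with $J=0$ to $G$ and to $\vartheta$. ∎

## D. Proofs for the infinite-depth limits

**Proof of Corollary 3.2.** The fields $\bar f_k$ of Appendix A are Lipschitz, so $d\bar h=\sum_k\bar f_k(\bar h)\,dx^k$ has a unique solution starting at $h_0$. By Gronwall's lemma, its Euler scheme has error at most
$$C\max_u\int_{t_u}^{t_{u+1}}|\dot x|\le C|\mathcal D|^{1/2}.$$
By (7), the inner products of these solutions solve (2), so they equal $\mathcal K_\varphi$ by the uniqueness result in [1]. Thus $|K-\mathcal K_\varphi|\le C|\mathcal D|^{1/2}$, and Theorem 3.1 applies. ∎

**Lemma D.1.** *Let $K_n$ be a bounded deterministic sequence with $\mathbb E|K_n^N-K_n|^2\le C/N$ for all $n,N$. Suppose that $K^N_n\to K^N_\infty$ almost surely for each $N$. Then $K_n$ converges to a limit $K_\infty$, and $\mathbb E|K^N_\infty-K_\infty|^2\le C/N$.*

*Proof.* By Fatou's lemma, every subsequential limit of $K_n$ satisfies the stated bound. It is therefore the $L^2$ limit of $K^N_\infty$ as $N\to\infty$, and so it is unique. ∎

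The bound of Theorem 3.3(iii) also passes to such limits, because total variation is lower semicontinuous under weak convergence.

**Proof of Theorem 3.4.** We use the following facts from [26, Chapters 8 and 10], for smooth fields that are bounded with all their derivatives.

- A weakly geometric $p$-rough path is a uniform limit of lifts of Lipschitz paths whose $p$-variation norms are bounded by a constant multiple of its own.
- Solutions of (4) converge whenever the drivers converge uniformly with bounded $p$-variation.
- For continuous paths of finite $p$-variation with $p<2$, the Euler scheme converges as the mesh tends to zero.

(a) First let $x$ be Lipschitz, sampled on a uniform grid of mesh $\epsilon$. Replace the sums defining $X^\tau_{s,t}$ by integrals. By the shuffle identity, the results are linear combinations of signature coordinates of level $|\tau|$.

The replacement changes nothing when $|\tau|=1$. For $|\tau|\ge2$, induction shows that it changes $X^\tau$ by at most $C_x\epsilon(t-s)^{|\tau|-1}$, where $s,t$ are now the grid times. When $2\le|\tau|\le p$ we have $p(|\tau|-1)/|\tau|\ge1$, so these errors contribute $o(1)$ to $\omega$. Hence the limit superior of the discrete norms, as $\epsilon\to0$, is at most $C$ times the $p$-variation norm of the lift of $x$.

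Theorem 3.3 and Lemma D.1 now give both bounds for Lipschitz drivers, with constants depending on the drivers only through $R$. By Corollary 3.2, the limit is the kernel of [1].

A second application of Lemma D.1, to Lipschitz approximations, gives the bounds for rough drivers. It defines $\mathcal K_\varphi$ as the $L^2$ limit of $K^N$, so the extension is positive semidefinite and independent of the approximation. It agrees with the kernel of [1] on all of $\mathbb X$, by Corollary 3.2 and Fatou's lemma. A third application, to a convergent sequence of rough paths, proves continuity.

(b) For $p<2$, the discrete norms are bounded by a multiple of the $p$-variation, and the Euler schemes converge. Property (RIE) includes a bound on $\omega$ along the partitions, uniformly in $M$. It also implies convergence of the Euler scheme for $C^3_b$ fields [24, Section 2].

In both cases, Theorem 3.3 and Lemma D.1 show that the matrices $K=K_M$ converge to some $\mathcal K$, and that
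$$\|K^N-\mathcal K\|_{L^2}\le CN^{-1/2}+|K_M-\mathcal K|.$$
They also give the bound $CN^{-1/2}$ for the infinite-depth network. This proves the joint limit and both iterated limits for the kernel. Convergence of the outputs follows from conditional Gaussianity. ∎
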